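# Separating Parikh automata by counting edges: a short proof of coNP-completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rojas Collins, Köcher and Zetzsche proved that two problems are coNP-complete: recognizable separability of existential Presburger sets, and regular separability of Parikh automata. We give a short proof of both results. Two Parikh automata turn out to be regularly separable exactly when two sets of edge-count vectors in their product graph are recognizably separable. The second problem therefore reduces to the first in polynomial time. The proof replaces the customary threshold-and-modulus equivalence by a partial order and then applies Euler's theorem.

## 1. Introduction

A subset of a monoid is *recognizable* if it is the preimage of a set under a morphism to a finite monoid. Recognizable sets are closed under Boolean operations and inverse morphisms. In $\Sigma^*$ they are the regular languages. In $\mathbb N^d$ they are the finite unions of products of ultimately periodic sets [1, Ch. III].

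Two sets $K,L$ are *separable* if some recognizable set contains $K$ and is disjoint from $L$. Equivalently, $h(K)\cap h(L)=\emptyset$ for some morphism $h$ to a finite monoid.

A *Parikh automaton* is a nondeterministic finite automaton in which each transition reads a letter or $\varepsilon$ and carries a vector in $\mathbb N^d$. Each state $q$ has a target set $C_q\subseteq\mathbb N^d$. A word is accepted if it is read along a walk from the initial state to some state $q$ whose vectors sum to an element of $C_q$. In decision problems, target sets are given by existential Presburger formulas, dimensions are part of the input, and numbers are written in binary.

We prove the two main theorems of [8].

**Theorem A.** *Separability of two subsets of $\mathbb N^d$ given by existential Presburger formulas is coNP-complete. The same holds for quantifier-free formulas and for semilinear representations.*

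**Theorem B.** *Regular separability of the languages of two Parikh automata is coNP-complete.*

### Previous work

Decidability of the first problem is due to Choffrut and Grigorieff [2]. Decidability of the second is due to Clemente, Czerwiński, Lasota and Paperman [3]. The exact complexity was found by Rojas Collins, Köcher and Zetzsche [8], and theirs is the only earlier proof of it that I know.

Their proof of Theorem B begins as in [3]. It makes the automata deterministic by changing the alphabet, merges them, partitions the runs by their *skeletons*, and counts the occurrences of each short cycle. The recent work [6] on bidirected systems also takes this route.

The result is a separability problem in exponential dimension, so Theorem A gives only a coNEXP bound. To reach coNP, the proof in [8] uses a criterion for hyperlinear sets based on *twin-unbounded* coordinates. It characterizes the twin-unbounded cycles by *bi-cancelable* transitions. It then builds two further counter automata that read the exponentially long vectors encoded as words.

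### What is new

We show that it suffices to count edges. Section 4 defines the usual product graph of two Parikh automata $\mathcal A_1,\mathcal A_2$. Let $E$ be its edge set. Let $X_i\subseteq\mathbb N^E$ consist of the edge-count vectors of those initial-to-final walks whose $\mathcal A_i$-component is accepting.

**Theorem C.** *For arbitrary target sets, $L(\mathcal A_1)$ and $L(\mathcal A_2)$ are separable if and only if $X_1$ and $X_2$ are separable.*

Since $|E|$ is polynomial, Theorem B follows from the statement of Theorem A. Of the constructions listed above, only the product remains.

The key is a one-sided criterion for inseparability (Lemma 1), in which the two witnessing vectors satisfy $x\le y$. If both count the edges of walks with the same endpoints, then $y-x$ is a nonnegative circulation. It is therefore a sum of cycles, which can be pumped (Lemma 3).

For Theorem A the gain is smaller. As in [4, 8], we use Dickson's lemma and a fact about subgroups of $\mathbb Z^d$. We apply them directly to one linear system (Lemma 2), without hyperlinear representations or twin-unbounded coordinates.

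### Notation and textbook facts

The $i$-th entry of a vector $x$ is $x(i)$, and $\operatorname{supp}x=\{i: x(i)\neq0\}$. Vectors are ordered componentwise.

For a finite directed multigraph with edge set $E$, the morphism $\Psi\colon E^*\to\mathbb N^E$ counts the occurrences of each edge. For $x\in\mathbb N^E$ and a vertex $q$, let $(\partial x)(q)$ be the sum of $x$ over the edges entering $q$ minus its sum over the edges leaving $q$. We write $\mathbf 1_q$ for the unit vector at $q$.

Besides the closure properties of regular languages, the upper bounds use only the following facts.

- **(F1) Dickson's lemma.** Every subset of $\mathbb N^n$ has finitely many minimal elements. Every infinite sequence in $\mathbb N^n$ has an infinite nondecreasing subsequence.
- **(F2) Idempotent powers.** For every finite monoid there is $m\ge1$ such that $g^m=g^{2m}$ for all elements $g$. Hence $g^{a}=g^{a+jm}$ for all $a\ge m$ and $j\ge0$.
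- **(F3) Subgroups.** If $H$ is a subgroup of $\mathbb Z^d$ and $v\in H+k\mathbb Z^d$ for all $k\ge1$, then $v\in H$. Indeed, $\mathbb Z^d/H$ is a finite product of cyclic groups, in which only $0$ is divisible by every $k$.
- **(F4) Euler's theorem.** (a) A vector $x\in\mathbb N^E$ equals $\Psi(\rho)$ for some walk $\rho$ from $s$ to $t$ if and only if $\partial x=\mathbf 1_t-\mathbf 1_s$ and the source of every edge in $\operatorname{supp}x$ is reachable from $s$ along edges in $\operatorname{supp}x$. (b) If $x\in\mathbb N^E$ and $\partial x=0$, then $x$ is a sum of vectors $\Psi(c)$ of simple cycles $c$.
- **(F5) Integer programming.** Solvability over $\mathbb N$ of a system of linear equations and inequalities with integer coefficients is in NP [7].

## 2. A one-sided criterion

For $k\ge1$ and $x,y\in\mathbb N^d$, write $x\sqsubseteq_k y$ if
$$y=x+ka\quad\text{for some }a\in\mathbb N^d\text{ such that }x(i)\ge k\text{ for all }i\in\operatorname{supp}a .$$
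In words, entries that are already at least $k$ may grow by multiples of $k$. This relation is reflexive and transitive. If $k$ divides $\ell$, then $x\sqsubseteq_\ell y$ implies $x\sqsubseteq_k y$.

The next lemma sharpens a criterion of [4], which uses the corresponding equivalence relation. Separating by upward closures in a well-quasi-order is a familiar technique; see, for example, [10].

**Lemma 1.** *Two sets $X,Y\subseteq\mathbb N^d$ are inseparable if and only if for every $k\ge1$ there are $x\in X$ and $y\in Y$ with $x\sqsubseteq_k y$.*

*Proof.* Suppose such pairs exist for all $k$. A morphism from $\mathbb N^d$ to a finite monoid has the form $h(x)=g_1^{x(1)}\cdots g_d^{x(d)}$. With $m$ as in (F2), $x\sqsubseteq_m y$ implies $h(x)=h(y)$. So $h(X)$ meets $h(Y)$.

Conversely, suppose there is no such pair for some $k$. Put ${\uparrow}x=\{y: x\sqsubseteq_k y\}$. Then $S=\bigcup_{x\in X}{\uparrow}x$ contains $X$ and is disjoint from $Y$. Each ${\uparrow}x$ is recognizable, since it is a product of singletons and arithmetic progressions.

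Partition $X$ into finitely many classes according to the values $\min(x(i),k)$ and $x(i)\bmod k$ for $i=1,\dots,d$. Within a class, $\sqsubseteq_k$ coincides with $\le$. By transitivity, $S$ is the union of the sets ${\uparrow}x$ with $x$ minimal in its class. This union is finite by (F1), so $S$ is recognizable. ∎

## 3. The upper bound in Theorem A

Fix a linear system $Mz=c$ with integer coefficients and unknowns $z=(x,v,u)\in\mathbb N^d\times\mathbb N^d\times\mathbb N^n$. Subscripts and primes on $z$ carry over to its three blocks. Call a solution $z$ *$k$-good* if $x\sqsubseteq_k x+v$.

**Lemma 2.** *The system has a $k$-good solution for every $k\ge1$ if and only if there are $z,z'\in\mathbb N^{2d+n}$ with*
$$Mz=c,\qquad Mz'=0,\qquad v=v',\qquad \operatorname{supp}v\subseteq\operatorname{supp}x'. \tag{1}$$

*Proof.* Given (1), the solution $z+(2k-1)z'$ is $k$-good: its middle block is $2kv$, and its first block is at least $k$ on $\operatorname{supp}v$.

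Conversely, choose a $k!$-good solution $z_k$ for each $k$. In any subsequence, the $k$-th term is still $k!$-good. By (F1) and the pigeonhole principle, we may therefore assume that $z_1\le z_2\le\cdots$ and that all $v_k$ have the same support $J$. Let
$$D=\{z'\in\mathbb N^{2d+n}: Mz'=0,\ \operatorname{supp}v'\subseteq J\},\qquad H=\{v'-v'' : z',z''\in D\}.$$
The set $D$ is closed under addition and contains every $z_k-z_1$. Hence $H$ is a subgroup of $\mathbb Z^d$, and
$$v_1=(v_1-v_k)+v_k\in H+k\mathbb Z^d\qquad\text{for every }k.$$
By (F3), there are $z',z''\in D$ with $v_1+v''=v'$.

Take $k$ larger than all entries of $x_1$. Since $x_k$ is at least $k$ on $J$, the vector $x_k-x_1$ is positive on $J$. After adding $z_k-z_1$ to both $z'$ and $z''$, we may thus assume $J\subseteq\operatorname{supp}x'$. Now $z=z_1+z''$ and $z'$ satisfy (1). ∎

*Proof of the upper bound in Theorem A.* Quantifier-free formulas and semilinear representations translate directly into existential formulas. So let $X,Y\subseteq\mathbb N^d$ be defined by existential formulas $\varphi,\psi$.

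In polynomial time, rewrite $\varphi(x)\wedge\psi(x+v)$ as $\exists u\,\beta(x,v,u)$, where $\beta$ is built from linear equations using only $\wedge$ and $\vee$. This is the usual normalization: push negations to the atoms, then express inequalities, congruences and negated atoms using slack, quotient and remainder variables.

Call a set of equations of $\beta$ a *branch* if $\beta$ evaluates to true when exactly these equations are declared true. Each branch is a system $Mz=c$. Since $\beta$ is monotone, its solution set is the union of the solution sets of its finitely many branches.

By Lemma 1, $X$ and $Y$ are inseparable if and only if, for every $k$, some branch has a $k$-good solution. In that case a single branch has $k!$-good solutions for infinitely many $k$, and hence $k$-good solutions for all $k$. By Lemma 2, inseparability is therefore equivalent to the solvability of (1) for some branch.

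This can be checked in NP. Guess a branch and a set $J\subseteq\{1,\dots,d\}$. Replace the support condition in (1) by the constraints $v(i)=0$ for $i\notin J$ and $x'(i)\ge1$ for $i\in J$. Then apply (F5). ∎

## 4. From words to edge counts

### Pumping walks

Let $W\subseteq E^*$ be the set of walks from $s$ to $t$ in a finite directed multigraph.

**Lemma 3.** *For every morphism $h$ from $E^*$ to a finite monoid there is $k\ge1$ with the following property. If $x,y\in\Psi(W)$ and $x\sqsubseteq_k y$, then there are $\rho,\sigma\in W$ with*
$$\Psi(\rho)=x,\qquad\Psi(\sigma)=y,\qquad h(\rho)=h(\sigma).$$

*Proof.* Take $m$ as in (F2), let $N$ be the number of simple cycles, and put $k=m(N+1)$.

Write $y=x+ka$, where $a\in\mathbb N^E$ and $x$ is at least $k$ on $\operatorname{supp}a$. Since $\partial x=\partial y$, we have $\partial a=0$. By (F4b),
$$a=n_1\Psi(c_1)+\dots+n_\ell\Psi(c_\ell)$$
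for distinct simple cycles $c_1,\dots,c_\ell$ and integers $n_j\ge1$. Remove $m$ copies of each of these cycles from $x$:
$$x_0=x-m\bigl(\Psi(c_1)+\dots+\Psi(c_\ell)\bigr).$$
Only entries in $\operatorname{supp}a$ change, and each drops by at most $mN<k$. So $x_0$ is nonnegative and has the same support as $x$. Also $\partial x_0=\partial x$. Since $x$ satisfies the conditions of (F4a), so does $x_0$, and thus $x_0=\Psi(\tau)$ for some $\tau\in W$.

The walk $\tau$ uses every edge of every $c_j$, so it visits the starting vertex of each $c_j$. After renumbering the cycles, write $\tau=\tau_0\tau_1\cdots\tau_\ell$, where $\tau_0\cdots\tau_{j-1}$ ends at the starting vertex of $c_j$. Put
$$\rho=\tau_0\,c_1^{m}\,\tau_1\cdots c_\ell^{m}\,\tau_\ell,\qquad
\sigma=\tau_0\,c_1^{m+kn_1}\,\tau_1\cdots c_\ell^{m+kn_\ell}\,\tau_\ell .$$
Both walks lie in $W$, and their count vectors are $x$ and $x+ka=y$. Since $m$ divides $k$, (F2) gives $h(\rho)=h(\sigma)$. ∎

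The number $k$ and the cycles appear only in this argument. No algorithm has to compute them.

### The product graph

We first give each automaton a single final state. Number its states $q_1,q_2,\dots$, and add a new state $f$ and a new counter. From each $q_j$, add an $\varepsilon$-transition to $f$ that adds $j$ to the new counter. Accept only at $f$, with target set $\bigcup_j C_{q_j}\times\{j\}$. This preserves the language.

Now $\mathcal A_i$, for $i=1,2$, has states $Q_i$, transitions $T_i$, initial state $s_i$, final state $f_i$ and target set $C_i$. Let $R_i\subseteq T_i^*$ be the regular set of walks from $s_i$ to $f_i$. We call these walks *runs*. A run is *accepting* if its vectors sum to an element of $C_i$. The morphism $\lambda_i\colon T_i^*\to\Sigma^*$ gives the word read.

The *product graph* has vertex set $Q_1\times Q_2$ and two kinds of edges:

- one edge for each pair in $T_1\times T_2$ reading the same letter of $\Sigma$, along which both automata move;
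- one edge for each $\varepsilon$-transition of one automaton and each state of the other, along which the latter automaton stays in that state.

Let $E$ be the edge set, and let $W$ be the regular set of walks from $s=(s_1,s_2)$ to $t=(f_1,f_2)$. The morphism $\pi_i\colon E^*\to T_i^*$ sends an edge to the transition taken by $\mathcal A_i$, or to the empty word if $\mathcal A_i$ does not move. Then $\pi_i(W)\subseteq R_i$ and $\lambda_1\pi_1=\lambda_2\pi_2$. Call this common morphism $\lambda$.

Two runs on the same word can be merged by pairing their letter transitions and interleaving their $\varepsilon$-transitions. That is:

**(M)** If $r_1\in R_1$ and $r_2\in R_2$ read the same word, then some $\rho\in W$ has $\pi_1(\rho)=r_1$ and $\pi_2(\rho)=r_2$.

Let $B_i$ be the matrix whose column $e$ is the vector that $\mathcal A_i$ adds along the edge $e$ (zero if it does not move). The sets in Theorem C are
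$$X_i=\{x\in\Psi(W): B_ix\in C_i\}.$$
For every $\rho\in W$, the vectors of $\pi_i(\rho)$ sum to $B_i\Psi(\rho)$. Therefore
$$\Psi(\rho)\in X_i\iff\pi_i(\rho)\text{ is accepting.}\tag{2}$$

### Proof of Theorem C

*Suppose $X_1$ and $X_2$ are inseparable.* Let $h$ be any morphism from $\Sigma^*$ to a finite monoid, and take $k$ from Lemma 3 for the morphism $h\lambda$. Lemma 1 gives $x\in X_1$ and $y\in X_2$ with $x\sqsubseteq_k y$. Lemma 3 then gives $\rho,\sigma\in W$ with these count vectors and with $h(\lambda(\rho))=h(\lambda(\sigma))$. By (2), $\lambda(\rho)\in L(\mathcal A_1)$ and $\lambda(\sigma)\in L(\mathcal A_2)$. As $h$ was arbitrary, the languages are inseparable.

*Suppose a recognizable set $S$ contains $X_1$ and is disjoint from $X_2$.* Call $\rho\in W$ *bad* if $\Psi(\rho)\notin S$. Let $U$ be the set of words read by some run of $\mathcal A_1$ that is not the projection of a bad walk:
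$$U=\lambda_1\Bigl(R_1\setminus\pi_1\bigl(W\setminus\Psi^{-1}(S)\bigr)\Bigr).$$
This language is regular by the usual closure properties.

If $w\in L(\mathcal A_1)$, take an accepting run $r_1$ on $w$. By (2), every $\rho\in W$ with $\pi_1(\rho)=r_1$ has $\Psi(\rho)\in X_1\subseteq S$, so it is not bad. Hence $w\in U$.

If $w\in L(\mathcal A_2)$, take an accepting run $r_2$ on $w$. By (M), every run $r_1\in R_1$ on $w$ merges with $r_2$ into some $\rho\in W$. By (2), $\Psi(\rho)\in X_2$, so $\rho$ is bad. Hence $w\notin U$.

Thus $U$ separates the two languages. ∎

The formula for $U$ condenses the image and preimage argument that [3] uses to remove nondeterminism.

### The upper bound in Theorem B

By Theorems A and C, it suffices to write existential formulas for $X_1$ and $X_2$ in polynomial time. The product graph and the matrices $B_i$ are computable in polynomial time. A formula for $B_ix\in C_i$ is obtained by substitution.

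For $x\in\Psi(W)$ we use the standard encoding of (F4a), in the manner of [9], with one variable $n_q$ per vertex:
$$\exists (n_q)_q\ \Bigl[\ \partial x=\mathbf 1_t-\mathbf 1_s\ \wedge\ \bigwedge_{q\ne s}\ \bigwedge_{e\text{ leaving }q}\Bigl(x(e)=0\ \vee\bigvee_{e'\colon p\to q}\bigl(x(e')\ge1\wedge n_p<n_q\bigr)\Bigr)\Bigr].$$
If $x\in\Psi(W)$, the formula holds with $n_q$ the distance from $s$ to $q$ along $\operatorname{supp}x$, and $n_q=0$ for unreachable $q$.

Conversely, suppose the formula holds. From the source of any edge in $\operatorname{supp}x$, we can follow edges of $\operatorname{supp}x$ backwards with $n_q$ strictly decreasing. This can stop only at $s$. So $x\in\Psi(W)$ by (F4a). ∎

## 5. The lower bounds

As in [8], hardness comes from emptiness and membership. Exact Cover is the following NP-complete problem [5]: given $p_1,\dots,p_n\in\{0,1\}^d$, decide whether
$$x(1)\,p_1+\dots+x(n)\,p_n=(1,\dots,1)\tag{3}$$
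has a solution $x\in\mathbb N^n$.

A set is separable from the whole monoid exactly when it is empty. A subset of $\mathbb N^d$ is separable from a singleton exactly when the two are disjoint, because singletons are recognizable. Hence each of the following pairs is separable if and only if (3) has no solution:

- the solution set of (3) and $\mathbb N^n$, both given by quantifier-free formulas;
- the linear sets $\mathbb Np_1+\dots+\mathbb Np_n$ and $\{(1,\dots,1)\}$;
- the language $a^*$ and the language of the one-state Parikh automaton with $a$-labelled loops carrying $p_1,\dots,p_n$ and target set $\{(1,\dots,1)\}$.

So all the problems are coNP-hard, even with numbers written in unary. This completes the proofs of Theorems A and B. ∎
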